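\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\blacksquare$\smallskip}

\newcommand{\lhom}[1]{\textnormal{\textsc{LHom}}(#1)}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\PneNP}{\mathrm{P}\neq\mathrm{NP}}

\title{A short proof of the complexity classification of the\\ list homomorphism problem for bounded-treewidth graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

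\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph, possibly with loops. In the list homomorphism problem $\lhom{H}$, each vertex of an input graph $G$ has a list of vertices of $H$, and we look for an edge-preserving map from $G$ to $H$ that sends every vertex into its list. Feder, Hell, and Huang [JGT 2003] proved that the problem is NP-complete unless $H$ is a bi-arc graph.

For every non-bi-arc graph $H$, Okrasa, Piecyk, and Rz\k{a}\.zewski [ESA 2020] determined a number $k=i^*(H)$ such that, on $n$-vertex graphs given with a tree decomposition of width $t$, the problem
\begin{compactitem}
\item has an algorithm with running time $k^t\cdot(n\cdot|H|)^{\Oh(1)}$, even with $H$ in the input,
\item has no algorithm with running time $(k-\eps)^t\cdot n^{\Oh(1)}$ for any $\eps>0$, assuming the SETH.
\end{compactitem}

We give a much shorter proof of this theorem. Both bounds come from one structural fact: pairs of incomparable vertices of a bipartite graph split into classes that behave like Gallai's implication classes. The algorithm is a single loop that deletes one color at a time. The lower bound uses a single gadget, a power of the target graph, and needs no analysis of forbidden subgraphs.
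\end{abstract}

\section{Introduction}

Dynamic programming solves many hard problems in time $c^t\cdot n^{\Oh(1)}$ on $n$-vertex graphs given with a tree decomposition of width $t$. For a growing number of them, the best base $c$ is known under the Strong Exponential-Time Hypothesis (SETH). As in~\cite{OPR}, by the SETH we mean the statement that for no $\eps>0$ can \textsc{CNF-Sat}, with $n$ variables and $m$ clauses of unbounded size, be solved in time $(2-\eps)^n\cdot(n+m)^{\Oh(1)}$.\footnote{This form is also called CNF-SETH. The introduction of~\cite{GMOPRZ} reports announced refutations of the ETH, and hence of the form with bounded clause size, and notes that CNF-SETH has not been refuted. We use the hypothesis only through Theorem~\ref{thm:LMS} and through its consequence $\PneNP$.} The model result concerns coloring.

\begin{theorem}[Lokshtanov, Marx, Saurabh~\cite{LMS}]\label{thm:LMS}
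Assume the SETH, and let $k\ge3$ and $\eps>0$. Then $k$-\textsc{Coloring} of $n$-vertex graphs given with a path decomposition of width $t$ cannot be solved in time $(k-\eps)^t\cdot n^{\Oh(1)}$.
\end{theorem}

\paragraph{Graph homomorphisms.}
Let $H$ be a graph with loops allowed; we call its vertices \emph{colors}. An instance of $\lhom{H}$ is a graph $G$ with lists $L(v)\subseteq V(H)$. A \emph{solution}, or \emph{list homomorphism}, is a map $h\colon V(G)\to V(H)$ that sends edges to edges and satisfies $h(v)\in L(v)$ for all $v$. The question is whether a solution exists.

The \emph{associated bipartite graph} $H^*$ has vertices $a^0$ and $a^1$ for each $a\in V(H)$, with $a^0b^1$ an edge exactly when $ab\in E(H)$. Call a bipartite graph \emph{co-circular-arc} if its complement is a circular-arc graph. Feder, Hell, and Huang~\cite{FHH03} showed that $\lhom{H}$ is polynomial-time solvable for \emph{bi-arc graphs}, which are the graphs $H$ with $H^*$ co-circular-arc, and NP-complete otherwise. From this dichotomy we need only the following part.

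\begin{theorem}[Feder, Hell, Huang~\cite{FHH99}]\label{thm:FHH}
If a bipartite graph $B$ is not co-circular-arc, then $\lhom{B}$ is NP-complete.
\end{theorem}

The optimal base for $\lhom{H}$ was found by Egri, Marx, and Rz\k{a}\.zewski~\cite{EMR} when $H$ is reflexive, and by Okrasa, Piecyk, and Rz\k{a}\.zewski~\cite{OPR} in general. It is defined as follows. Two vertices are \emph{incomparable} if neither neighborhood contains the other, and a set is \emph{incomparable} if its elements are pairwise incomparable. We call the bipartition classes of a bipartite graph $B$ its \emph{sides}, and write $i(B)$ for the largest size of an incomparable subset of a side.

\begin{definition}[Decomposition and $i^*(H)$~\cite{OPR}]\label{def:istar}
A \emph{decomposition} of a bipartite graph $B$ is a partition $(D,K,R)$ of $V(B)$ such that $D$ has two vertices on one side, $K\neq\emptyset$, no edge joins $D$ to $R$, and each vertex of $K$ is adjacent to all vertices of $D\cup K$ on the opposite side. If there is none, $B$ is \emph{undecomposable}. For a non-bi-arc graph $H$, the number $i^*(H)$ is the maximum of $i(B)$ over all connected, undecomposable, induced subgraphs $B$ of $H^*$ that are not co-circular-arc.
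\end{definition}

\subsection{Our results.}

We give a new proof of the main theorem of~\cite{OPR}, in the following form.

\begin{theorem}[Okrasa, Piecyk, Rz\k{a}\.zewski~\cite{OPR}]\label{thm:main}
Let $H$ be a non-bi-arc graph, possibly with loops, and let $k=i^*(H)$.
\begin{compactenum}[(a)]
\item An $n$-vertex instance of $\lhom{H}$, given with a tree decomposition of width $t$, can be solved in time $k^t\cdot(n\cdot|H|)^{\Oh(1)}$ by an algorithm that receives $H$ as part of the input.
\item Assume the SETH and fix $H$ and $\eps>0$. Then $\lhom{H}$ cannot be solved in time $(k-\eps)^t\cdot n^{\Oh(1)}$, even on bipartite $n$-vertex graphs of treewidth $t$ given with a path decomposition of width $t$.
\end{compactenum}
\end{theorem}

This includes the theorem of~\cite{OPR} on bipartite targets, since for bipartite $H$ the graph $H^*$ is a disjoint union of two copies of $H$.

\paragraph{Structure.}
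We partition the ordered pairs of incomparable vertices of a bipartite graph into \emph{classes}. The vertices covered by a class form a \emph{module}, which is essentially the set $D$ of a decomposition. This module determines the class up to reversing all pairs. In particular, each graph $B$ in Definition~\ref{def:istar} has just one class, and that class covers every vertex.

\paragraph{Algorithm.}
Among the classes of $H^*$ that occur in the lists, we take one that covers the fewest vertices. It defines a subinstance that either has lists of size at most $k$ or is polynomial-time solvable. Solving the subinstance lets us delete one color from one list, and we repeat.

\paragraph{Hardness.}
We show that every list homomorphism from a power of $B$ to $B$ acts as a projection on incomparable sets. Otherwise we would obtain a majority operation, and thus a polynomial-time algorithm for $\lhom{B}$. A power of $B$ is therefore a gadget for inequality on $k$ colors, and Theorem~\ref{thm:LMS} applies.

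\subsection{Comparison to the previous work.}

The lower bound in~\cite{OPR} starts from an induced $C_6$, an induced $C_8$, or a special edge asteroid. It builds OR and NAND gadgets on this obstruction, and links them to an incomparable set by a long chain of lemmas about walks. The algorithm there is recursive, and it treats separately bipartite targets, strong split graphs, and three kinds of decompositions of general graphs. Our proof needs none of these constructions or cases. Later work such as~\cite{PR} builds on the machinery of~\cite{OPR}, and we know of no shorter proof in the literature. The recent classification of Greilhuber et al.~\cite{GMOPRZ} requires all constraints other than lists to be finite-valued, so it does not contain Theorem~\ref{thm:main}.

We use no lemma of~\cite{OPR}, but we keep several of its ideas: pruning of lists, the passage to $H^*$, walks that avoid each other, recoloring inside a module, and the reduction from coloring. The proof of Lemma~\ref{lem:merge}, in which a vertex waits on an edge until it can join another walk, also adapts a step of their construction of distinguishers.

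The digraph on pairs comes from work of Hell, Rafiey, and their coauthors~\cite{FHHR,HMNR,HR}. Lemmas~\ref{lem:module} and~\ref{lem:triangle} are analogues of Gallai's results on implication classes~\cite{Gallai}. Related links between undecomposability and uniqueness are known for interval graphs~\cite{FM} and for co-circular-arc graphs~\cite{Takaoka}. Using a power as a gadget goes back to~\cite{BKKR,Geiger}, and Okrasa and Rz\k{a}\.zewski~\cite{OR} did so for the problem without lists. Our argument with winning sets is modeled on proofs of Arrow's theorem~\cite{Arrow}.

The results we take as given are Theorems~\ref{thm:LMS}, \ref{thm:FHH}, \ref{thm:majority}, and~\ref{thm:invertible}. All four predate~\cite{OPR}, and none involves decompositions or $i^*$.

\subsection{Notation.}

We write $a\sim b$ for adjacency, $N(a)$ for the set of neighbors of $a$, and $[r]$ for $\{1,\dots,r\}$. Tree decompositions are assumed to have polynomially many nodes.

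\begin{observation}\label{obs:prune}
In polynomial time, by shrinking lists and deleting loops of $G$, an instance $(G,L)$ can be turned into an equivalent one in which $G$ is loopless and every list is incomparable.
\end{observation}
\begin{proof}
If $v$ has a loop, delete it and keep only the looped colors in $L(v)$. Then, while some $L(v)$ contains distinct $a,b$ with $N(a)\subseteq N(b)$, delete $a$. This is safe, as a solution can use $b$ in its place.
\end{proof}

A \emph{majority operation} on $M$ is a map $\mu\colon M^3\to M$ with $\mu(a,b,b)=\mu(b,a,b)=\mu(b,b,a)=b$ for all $a,b\in M$. Ternary operations $\mu,\mu'$ on sets of colors $M,M'$ are \emph{compatible} if $\mu(a_1,a_2,a_3)\sim\mu'(b_1,b_2,b_3)$ whenever $a_\ell\in M$, $b_\ell\in M'$, and $a_\ell\sim b_\ell$ for all $\ell\in[3]$. The next theorem is the classical path-consistency algorithm, which does not need to know the operations.\footnote{It is usually stated for one operation on one domain. To get our form, rename the colors so that the lists are disjoint, and extend the operations to a majority operation on their union.}

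\begin{theorem}[Feder, Vardi~\cite{FV}; Jeavons, Cohen, Cooper~\cite{JCC}]\label{thm:majority}
Suppose that $G$ is loopless and the lists of an instance $(G,L)$ of $\lhom{H}$ admit majority operations that are compatible along every edge of $G$. Then the instance can be solved in time $(|V(G)|\cdot|H|)^{\Oh(1)}$.
\end{theorem}

\section{Structure of bipartite target graphs}

In this section $B$ is a bipartite graph with fixed sides.

\subsection{Pairs and classes: definitions and basic properties}

For vertices $a,b$ on the same side, write
\[
(a,b)\to(c,d)\qquad\text{if}\qquad a\sim c,\quad b\sim d,\quad a\not\sim d.
\]
A \emph{double walk} is a sequence $(a_0,b_0)\to\dots\to(a_m,b_m)$ with $m\ge1$. It is \emph{closed} if its first and last terms are equal, and then we read indices modulo $m$. We reserve the word \emph{pair} for an ordered pair of incomparable vertices on the same side. Edges $aa'$ and $bb'$, with $a,b$ on the same side, are \emph{independent} if $a\not\sim b'$ and $b\not\sim a'$.

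\begin{observation}\label{obs:basic}
The following hold.
\begin{compactenum}[(a)]
\item If $(a,b)\to(c,d)\to(e,f)$, then $(c,d)$ is a pair. So all terms of a closed double walk are pairs.
\item If $aa'$ and $bb'$ are independent, then $(a,b)\to(a',b')\to(a,b)$. Every pair $(a,b)$ has such edges.
\item If $(a,b)$ and $(c,d)$ are pairs and $(a,b)\to(c,d)$, then some double walk leads from $(c,d)$ to $(a,b)$.
\item We have $(a,b)\to(c,d)$ if and only if $(d,c)\to(b,a)$.
\end{compactenum}
\end{observation}
\begin{proof}
For (a), note that $a\in N(c)\setminus N(d)$ and $f\in N(d)\setminus N(c)$. Parts (b) and (d) restate the definitions. For (c), choose $a'\in N(a)\setminus N(b)$ and $d'\in N(d)\setminus N(c)$. Then $(c,d)\to(a,d')\to(a',d)\to(a,b)$.
\end{proof}

Thus being joined by a double walk is an equivalence relation on pairs, and we call its equivalence classes the \emph{classes} of $B$. Each class $Q$ has pairs on both sides. It also has a \emph{tour}, that is, a closed double walk through all its pairs, starting at any pair we choose. The \emph{span} $V(Q)$ is the set of vertices occurring in pairs of $Q$.

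By (d), the set $\rev{Q}=\{(b,a):(a,b)\in Q\}$ is a class too. We call $Q$ \emph{symmetric} if $Q=\rev{Q}$. Members of symmetric classes are known as \emph{invertible pairs}, and they characterize the hard bipartite targets; see also~\cite[Theorem~4]{HMR}.

\begin{theorem}[Hell, Mastrolilli, Nevisi, Rafiey~\cite{HMNR}]\label{thm:invertible}
A bipartite graph is co-circular-arc if and only if it has no symmetric class.
\end{theorem}

\subsection{Classes and decompositions}

For $D\subseteq V(B)$, let $\partial D$ be the set of vertices outside $D$ that have a neighbor in $D$.

\begin{definition}[Module]
A set $D$ is a \emph{module} if each vertex of $\partial D$ is adjacent to all vertices of $D\cup\partial D$ on the opposite side.
\end{definition}

The set $D$ of a decomposition is a module. Conversely, if a module $D$ has two vertices on one side and $\partial D\ne\emptyset$, then $D$, $\partial D$, and the remaining vertices form a decomposition.

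\begin{observation}\label{obs:module}
Let $D$ be a module.
\begin{compactenum}[(a)]
\item If one vertex of a pair is in $D$, then the other is not in $\partial D$.
\item If both vertices of some pair of a class $Q$ are in $D$, then $V(Q)\subseteq D$.
\end{compactenum}
\end{observation}
\begin{proof}
If $a\in D$ and $z\in\partial D$ are on the same side, then $N(a)\subseteq N(z)$, which gives (a). For (b), let $(a,b)\to(c,d)$ be pairs with $a,b\in D$, so that $c,d\in D\cup\partial D$. As $d\not\sim a$, we have $d\in D$, and then $c\in D$ by (a).
\end{proof}

\begin{lemma}\label{lem:module}
The span $D$ of any class $Q$ is a module.
\end{lemma}
\begin{proof}
Let $z\notin D$ and $(a,b)\in Q$. Suppose that $z\sim a$ and $z\not\sim b$, and choose $b'\in N(b)\setminus N(a)$. The edges $az$ and $bb'$ are independent, so $(z,b')\in Q$, contrary to $z\notin D$. The same argument applies to $\rev{Q}$. Hence $z$ is adjacent to both vertices of a pair of $Q$ or to neither.

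Let $(a_j,b_j)_j$ be a tour of $Q$. The edges $a_ja_{j+1}$ and $b_{j+2}b_{j+1}$ are independent, so $(a_j,b_{j+2})\in Q$. Therefore
\[
z\sim b_j\iff z\sim a_j\iff z\sim b_{j+2}\qquad\text{for all }j.
\]
It follows that each vertex of $\partial D$ is adjacent to all vertices of $D$ on the opposite side.

Finally, suppose that $u,v\in\partial D$ lie on opposite sides and $u\not\sim v$. Take $(a,b)\in Q$ on the side of $u$, and independent edges $aa',bb'$. Then $b'\in D$, so $v\sim a$ and $u\sim b'$. This gives $(a,b)\to(v,b')\to(a,u)$. Thus $(v,b')$ is a pair of $Q$, contrary to $v\notin D$.
\end{proof}

The next lemma shows that a third vertex can be merged into a tour.

\begin{lemma}[Merging lemma]\label{lem:merge}
Let $(a_j,b_j)_{j=0}^m$ be a tour of $Q$ starting at $(a,b)$, and let $(a,c)$ be a pair with $c\in V(Q)$. Then $B$ has a walk $c=c_0,\dots,c_m$ such that, for each $j<m$, we have $a_j\sim c_{j+1}$ only if $c_{j+1}=a_{j+1}$, and moreover
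\begin{compactenum}[(i)]
\item $c_m=b$ and $(a_j,c_j)_j$ is a double walk, or
\item $c_m=a$ and $(c_j,b_j)_j$ is a double walk.
\end{compactenum}
\end{lemma}
\begin{proof}
Choose $c'\in N(c)\setminus N(a)$. Put $z_j=c$ for even $j$ and $z_j=c'$ for odd $j$. Let $s\ge0$ be least such that $z_s$ is adjacent to $a_{s+1}$ or to $b_{s+1}$. Such an $s<m$ exists, because $c\in\{a_j,b_j\}$ for some even $j$ with $2\le j\le m$, and $z_{j-1}\sim c$. For all $j<s$ we have
\[
z_j\not\sim b_{j+1}\qquad\text{and}\qquad a_j\not\sim z_{j+1}.
\]
The first holds by the choice of $s$. The second holds by the choice of $c'$ if $j=0$, and by the choice of $s$ otherwise, since $z_{j+1}=z_{j-1}$.

Put $c_j=z_j$ for $j\le s$. If $z_s\sim b_{s+1}$, put $c_j=b_j$ for $j>s$. Then $a_j\not\sim c_{j+1}$ for all $j$, and (i) holds. Otherwise $z_s\sim a_{s+1}$, and we put $c_j=a_j$ for $j>s$. Then $c_j\not\sim b_{j+1}$ for all $j$, so (ii) holds, and $a_j\sim c_{j+1}$ happens only for $j\ge s$, when $c_{j+1}=a_{j+1}$.
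\end{proof}

\begin{lemma}[Triangle lemma]\label{lem:triangle}
Let $Q$ be a class.
\begin{compactenum}[(a)]
\item If $(a,b)\in Q$ and $(a,c)$ is a pair with $c\in V(Q)$, then $(a,c)\in Q$ or $(c,b)\in Q$.
\item The only classes with span $V(Q)$ are $Q$ and $\rev{Q}$.
\end{compactenum}
\end{lemma}
\begin{proof}
(a) If $b$ and $c$ are incomparable, apply Lemma~\ref{lem:merge}. Otherwise write $\{b,c\}=\{p,q\}$ with $N(p)\subseteq N(q)$, and choose $a'\in N(a)\setminus N(q)$ and $p'\in N(p)\setminus N(a)$. The edge $aa'$ is independent of both $bp'$ and $cp'$. So $(a,b)$ and $(a,c)$ both lie in the class of $(a',p')$.

(b) Let $V(Q')=V(Q)$ and $(a,b)\in Q$. After reversing $Q'$ if necessary, we have $(a,c)\in Q'$ for some $c$. If $Q'\ne Q$, then (a), applied to $Q$ and to $Q'$, gives $(c,b)\in Q$ and $(b,c)\in Q'$. Hence $Q'=\rev{Q}$.
\end{proof}

\begin{corollary}\label{cor:oneclass}
If $B$ is connected, undecomposable, and not co-circular-arc, then all its pairs form one class, whose span is $V(B)$.
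\end{corollary}
\begin{proof}
Every span $D$ is a module with two vertices on one side. As $B$ is undecomposable, $\partial D=\emptyset$, and so $D=V(B)$ by connectivity. By Theorem~\ref{thm:invertible} there is a symmetric class, and by Lemma~\ref{lem:triangle}(b) there is no other class.
\end{proof}

\section{Algorithm for general target graphs}

\subsection{Lists within one class}

For a class $Q$, a \emph{$Q$-set} is a subset of a side in which any two distinct vertices form a pair of $Q\cup\rev{Q}$. We show that such sets either carry majority operations or are small.

\begin{lemma}\label{lem:order}
Let $Q$ be a class that is not symmetric, and write $a<b$ for $(a,b)\in Q$. Then $<$ linearly orders every $Q$-set, and the median operations of any two $Q$-sets are compatible.
\end{lemma}
\begin{proof}
For distinct $a,b$ in a $Q$-set, exactly one of $a<b$ and $b<a$ holds. If $a<b$ and $b<c$ in a $Q$-set, then $c\neq a$ and $(c,b)\notin Q$, so $a<c$ by Lemma~\ref{lem:triangle}(a).

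Now let $a,b$ lie in one $Q$-set and $c,d$ in another, with $a\sim c$ and $b\sim d$. We claim that $\min(a,b)\sim\min(c,d)$ and $\max(a,b)\sim\max(c,d)$. Up to symmetry, the only nontrivial case is $a<b$ and $d<c$. Then $(a,b)$ and $(c,d)$ are in different classes, so neither $(a,b)\to(c,d)$ nor $(c,d)\to(a,b)$ holds. This means that $a\sim d$ and $b\sim c$, as claimed. The lemma follows, since the median of $x,y,z$ is $\max(\min(x,y),\min(y,z),\min(z,x))$.
\end{proof}

\begin{lemma}\label{lem:size}
If $Q$ is a symmetric class of $H^*$, then every $Q$-set has at most $i^*(H)$ elements.
\end{lemma}
\begin{proof}
Let $s\ge2$ be the largest size of a $Q$-set. Let $B$ be a smallest induced subgraph of $H^*$ that has a symmetric class, which we again call $Q$, with a $Q$-set $S$ of size $s$. Then $i(B)\ge s$, and $B$ is not co-circular-arc by Theorem~\ref{thm:invertible}. It suffices to show that $B$ is connected and undecomposable.

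Fix a tour $W$ of $Q$. No map $\varphi$ from $V(Q)$ to a proper induced subgraph $B'$ of $B$ turns $W$ into a closed double walk of $B'$. Indeed, the terms of that double walk would be pairs from one class $Q'$ of $B'$, and would include $(\varphi(a),\varphi(b))$ for all distinct $a,b\in S$. So $Q'$ would be symmetric and $\varphi(S)$ would be a $Q'$-set of size $s$, against the choice of $B$.

Taking the identity map shows that $V(Q)=V(B)$. As $Q$ is symmetric, the first coordinates of $W$ form a walk through all vertices, so $B$ is connected.

Suppose that $B$ has a decomposition $(D,K,R)$. Since $D\ne V(Q)$, Observation~\ref{obs:module}(b) shows that no pair of $Q$ lies within $D$. On each side that meets $D$ choose a representative in $D$, taking two adjacent representatives if $D$ contains an edge. Let $\varphi$ send each vertex of $D$ to the representative on its side and fix all other vertices. Its image is a proper subset of $V(B)$. Because $D$ is a module, $\varphi$ preserves all edges, and also all non-edges that have an end outside $D$.

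Consider a step $(a,b)\to(c,d)$ of $W$. If $a,d\in D$, then $b\in D\cup\partial D$, so $b\in D$ by Observation~\ref{obs:module}(a), and the pair $(a,b)$ lies within $D$. This is impossible, so $\varphi$ preserves the non-edge $ad$. Hence $\varphi$ turns $W$ into a closed double walk, a contradiction.
\end{proof}

Together with Theorem~\ref{thm:invertible}, this proof also shows that the maximum in Definition~\ref{def:istar} ranges over a nonempty family.

\subsection{Solving $\lhom{H}$ for general target graphs}

\begin{lemma}[Deletion lemma]\label{lem:delete}
Let $H$ be a non-bi-arc graph and $k=i^*(H)$. Let $(G,L)$ be an $n$-vertex instance of $\lhom{H}$ with $G$ loopless and all lists incomparable, given with a tree decomposition of width $t$. If some list has at least two colors, then in time $k^t\cdot(n\cdot|H|)^{\Oh(1)}$ we can delete a color from such a list without changing the answer.
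\end{lemma}
\begin{proof}
Compute the classes of $H^*$; they are the components of a digraph with $\Oh(|H|^2)$ vertices. Choose $v\in V(G)$ and distinct $a,b\in L(v)$ so that the class $Q$ of $(a^0,b^0)$ has a span $D$ of the least possible size. By Lemma~\ref{lem:module}, $D$ is a module of $H^*$.

For $\sigma\in\{0,1\}$, call a vertex $u^\sigma$ of $G^*$ \emph{active} if $c^\sigma\in D$ for some $c\in L(u)$. Let $C$ be the component containing $v^0$ in the subgraph of $G^*$ induced by the active vertices. Define
\[
U=\{u: u^0\in C\text{ or }u^1\in C\},\qquad
M(u)=\{c\in L(u): c^\sigma\in D\text{ for every $\sigma$ with }u^\sigma\in C\}.
\]
We will solve the subinstance $(G[U],M)$. We first record how it meets the rest of the instance:
\begin{equation}\label{eq:outside}
\parbox{0.85\textwidth}{if $uw\in E(G)$, $u^\sigma\in C$, and $w^{1-\sigma}\notin C$, then each color of $L(w)$ is adjacent to all colors of $M(u)$ or to none.}
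\end{equation}
Indeed, $w^{1-\sigma}$ is not active, so $d^{1-\sigma}\notin D$ for all $d\in L(w)$, while $c^\sigma\in D$ for all $c\in M(u)$.

\begin{claim}\label{clm:exchange}
Let $h$ be a solution of $(G,L)$ with $h(v)\in\{a,b\}$. Then $h|_U$ is a solution of $(G[U],M)$, and replacing it by any other solution of $(G[U],M)$ gives a solution of $(G,L)$.
\end{claim}
\begin{claimproof}
We have $h(v)^0\in D$. If $u^\sigma w^{1-\sigma}$ is an edge of $C$ and $h(u)^\sigma\in D$, then $h(w)^{1-\sigma}\in D\cup\partial D$. As $w^{1-\sigma}$ is active and $L(w)$ is incomparable, Observation~\ref{obs:module}(a) gives $h(w)^{1-\sigma}\in D$. Since $C$ is connected, $h(u)\in M(u)$ for all $u\in U$.

For the second statement we only need to check edges $uw$ with $u\in U$ and $w\notin U$. The color $h(w)$ is adjacent to $h(u)\in M(u)$, so by~\eqref{eq:outside} it is adjacent to every color of $M(u)$.
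\end{claimproof}

\begin{claim}\label{clm:Qset}
If $u^\sigma\in C$, then $\{c^\sigma:c\in M(u)\}$ is a $Q$-set.
\end{claim}
\begin{claimproof}
Let $c,d\in M(u)$ be distinct, and let $Q'$ be the class of $(c^\sigma,d^\sigma)$. By Observation~\ref{obs:module}(b), $V(Q')\subseteq D$. Swapping the superscripts is an automorphism of $H^*$, so $V(Q')$ is as large as the span of the class of $(c^0,d^0)$. By the choice of $Q$ we get $V(Q')=D$, and Lemma~\ref{lem:triangle}(b) gives $Q'\in\{Q,\rev{Q}\}$.
\end{claimproof}

We test whether $(G[U],M)$ has a solution that maps $v$ to $a$. If it has none, we delete $a$ from $L(v)$. If it has one, we delete $b$ from $L(v)$. Both deletions are safe by Claim~\ref{clm:exchange}. To run the test, we replace $M(v)$ by $M(v)\cap\{a\}$, which preserves~\eqref{eq:outside} and Claim~\ref{clm:Qset}.

If $Q$ is symmetric, all lists $M(u)$ have size at most $k$ by Lemma~\ref{lem:size}. Standard dynamic programming, with at most $k^{t+1}$ colorings per bag, then runs within the stated time, because $k\le|H|$.

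If $Q$ is not symmetric, Lemma~\ref{lem:order} orders $M(u)$ for each $\sigma$ with $u^\sigma\in C$. Let $\mu_u$ be the median operation of this order. It does not depend on $\sigma$. Indeed, $d$ is the median of distinct $c,d,e$ exactly when $(c^\sigma,d^\sigma)$ and $(d^\sigma,e^\sigma)$ lie in the same class, and swapping the superscripts preserves this condition.

Now take an edge $uw$ of $G[U]$, with $u^\sigma\in C$. If $w^{1-\sigma}\in C$, then $\mu_u$ and $\mu_w$ are compatible by Lemma~\ref{lem:order}. Otherwise they are compatible by~\eqref{eq:outside}, since $\mu_w$ returns one of its arguments. So Theorem~\ref{thm:majority} runs the test in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Observation~\ref{obs:prune}, and reject if a list is empty. Then apply Lemma~\ref{lem:delete} until all lists are singletons, which takes at most $n\cdot|H|$ rounds. Finally, check whether the only remaining map is a solution.
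\end{proof}

\section{Hardness for general target graphs}

Throughout this section we assume $\PneNP$, which follows from the SETH. We fix a connected, undecomposable bipartite graph $B$, with sides $X$ and $Y$, that is not co-circular-arc.

\subsection{Main ingredients}

\begin{observation}\label{obs:nomajority}
The incomparable subsets of $X$ and of $Y$ cannot all be equipped with pairwise compatible majority operations. In particular, $i(B)\ge3$.
\end{observation}
\begin{proof}
Suppose they can, and let $(G,L)$ be an instance of $\lhom{B}$. We may assume that $G$ is connected and bipartite. For each of the two ways of assigning the sides of $G$ to $X$ and $Y$, restrict the lists accordingly and apply Observation~\ref{obs:prune} and Theorem~\ref{thm:majority}. This solves $\lhom{B}$ in polynomial time, contradicting Theorem~\ref{thm:FHH}.

A set with at most two elements has a unique majority operation, whose value always equals at least two of its three arguments. Any two such operations are compatible, since two $2$-element subsets of $[3]$ intersect. Hence $i(B)\ge3$.
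\end{proof}

\begin{definition}[Power]
The graph $F_r$ has vertex set $X^r\cup Y^r$, and $x\sim y$ if $x_\ell\sim y_\ell$ for all $\ell\in[r]$. The list of $x$ is the set $\{x_1,\dots,x_r\}$ of its entries.
\end{definition}

Every projection $x\mapsto x_i$ is a list homomorphism from $F_r$ to $B$. On incomparable sets there are no others.

\begin{lemma}[Projection lemma]\label{lem:projection}
For every list homomorphism $f$ from $F_r$ to $B$ there is $i\in[r]$ such that $f(x)=x_i$ whenever the list of $x$ is incomparable.
\end{lemma}
\begin{proof}
For a pair $(a,b)$ and $I\subseteq[r]$, let $[a,b]_I$ be the tuple equal to $a$ on $I$ and to $b$ elsewhere. Let $(a,b)\to(c,d)$ be pairs. Then $[a,b]_I\sim[c,d]_I$ and $a\not\sim d$, so $f([a,b]_I)=a$ implies $f([c,d]_I)=c$. By Corollary~\ref{cor:oneclass}, the equality $f([a,b]_I)=a$ therefore holds for all pairs or for none. Call $I$ \emph{winning} if it holds for all. The empty set is not winning. Since $[a,b]_I=[b,a]_{[r]\setminus I}$, exactly one of $I$ and $[r]\setminus I$ is winning.

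\paragraph{Step I: supersets of winning sets are winning.}
We first show that there are pairs $(a,b)\to(c,d)$ with $b\sim c$. Suppose not. Then every closed double walk $(a_j,b_j)_j$ satisfies $a_{j+2}\not\sim b_{j+1}$ for all $j$, so $(a_{j+2},b_j)_j$ is again a closed double walk. By iteration, so is $(a_{j+2s},b_j)_j$ for every $s\ge0$. But a tour of the unique class contains $(b_0,a_0)$, so $a_{2s}=b_0$ for some $s$. Then $(b_0,b_0)$ is a pair by Observation~\ref{obs:basic}(a), which is absurd.

For such pairs and any $I\subseteq J$, we have $[a,b]_I\sim[c,d]_J$. If $I$ is winning, then $f([c,d]_J)$ is adjacent to $a$, so it equals $c$. Thus $J$ is winning.

\paragraph{Step II: some singleton is winning.}
Let $I$ be a minimal winning set, and suppose that $|I|\ge2$. Split $I$ into nonempty sets $I_1,I_2$, and put $I_3=[r]\setminus I$. None of $I_1,I_2,I_3$ is winning. For $p_1,p_2,p_3$ on one side, let $\mu(p_1,p_2,p_3)$ be the value of $f$ on the tuple equal to $p_\ell$ on $I_\ell$ for each $\ell\in[3]$. This value is one of $p_1,p_2,p_3$, and for every pair $(a,b)$ we have
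\[
\mu(a,b,b)=\mu(b,a,b)=\mu(b,b,a)=b.
\]
So $\mu$ restricts to a majority operation on each incomparable subset of a side. These operations are compatible because $f$ is a homomorphism, contradicting Observation~\ref{obs:nomajority}. Hence $I=\{i\}$ for some $i$. By Step~I, every set containing $i$ is winning.

\paragraph{Step III: from two colors to many.}
Let $x$ have an incomparable list, and suppose that $a=f(x)$ differs from $b=x_i$. Take a tour $(a_j,b_j)_{j=0}^m$ of the unique class, starting at $(a,b)$. To the color $a$ assign the walk $(a_j)_j$, and to $b$ assign $(b_j)_j$. To every other color in the list of $x$ assign the walk from Lemma~\ref{lem:merge}, which applies because the span is $V(B)$.

Moving each entry of $x$ along its walk gives a walk $x=x^{(0)},\dots,x^{(m)}$ in $F_r$. No entry of $x^{(j+1)}$ other than $a_{j+1}$ is adjacent to $a_j$. By induction $f(x^{(j)})=a_j$ for all $j$, and in particular $f(x^{(m)})=a$. On the other hand, $x^{(m)}=[b,a]_J$ for some set $J$ containing $i$. As $J$ is winning, $f(x^{(m)})=b$, a contradiction.
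\end{proof}

\subsection{Hardness reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $B$ be an induced subgraph of $H^*$ attaining the maximum in Definition~\ref{def:istar}, and let $S$ be an incomparable subset of a side of $B$ with $|S|=k$. By Observation~\ref{obs:nomajority}, $k\ge3$.

Let $r=k(k-1)$, and enumerate the ordered pairs of distinct elements of $S$ as $(x_1,y_1),\dots,(x_r,y_r)$. The tuples $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_r)$ are distinct vertices on the same side of $F_r$, and both have list $S$. By Lemma~\ref{lem:projection}, every list homomorphism $f$ from $F_r$ to $B$ satisfies $(f(x),f(y))=(x_i,y_i)$ for some $i$, so $f(x)\ne f(y)$. Conversely, each choice of distinct colors from $S$ for $x$ and $y$ is realized by a projection.

Let $G$ be an instance of $k$-\textsc{Coloring}, given with a path decomposition of width $t$. Give every vertex of $G$ the list $S$, and replace each edge $uv$ by a copy of $F_r$ with $x=u$ and $y=v$. The resulting bipartite graph $G'$ has a list homomorphism to $B$ if and only if $G$ is $k$-colorable.

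Each list lies in one side of $H^*$, and adjacent vertices of $G'$ have lists in opposite sides. Moreover, $B$ is an induced subgraph of $H^*$, and $a^0\sim b^1$ in $H^*$ exactly when $a\sim b$ in $H$. So erasing the superscripts in all lists gives an equivalent instance of $\lhom{H}$.

For each edge $uv$ of $G$, choose an original bag containing $u$ and $v$, and insert right after it a copy enlarged by the gadget of $uv$. This gives a path decomposition of $G'$ of width $w\le t+|V(F_r)|=t+\Oh(1)$. To make the treewidth exactly $w$, add a disjoint copy of $K_{w,w}$, whose treewidth and pathwidth both equal $w$. Give its two sides the lists $\{a\}$ and $\{b\}$ for some edge $ab$ of $H$, so that the answer does not change.

The construction takes polynomial time, and we may assume that $\eps<1$. An algorithm as in (b) would thus solve $k$-\textsc{Coloring} in time $(k-\eps)^t\cdot|V(G)|^{\Oh(1)}$, contradicting Theorem~\ref{thm:LMS}.
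\end{proof}

\section{Conclusion}

We close with two remarks and a question.

\subsection{Another description of $i^*(H)$}

The proof gives a formula that mentions neither subgraphs nor decompositions: \emph{$i^*(H)$ is the largest size of a $Q$-set, over all symmetric classes $Q$ of $H^*$.} One inequality is Lemma~\ref{lem:size}. For the other, let $B$ attain the maximum in Definition~\ref{def:istar}. A tour of its unique class is also a closed double walk in $H^*$. So an incomparable subset of a side of $B$ is a $Q$-set for a symmetric class $Q$ of $H^*$.

\subsection{Gadgets for other relations}

The gadget works for any nonempty relation on $S$, not only for inequality. Write the $r$ tuples of the relation as the rows of a matrix, and use the columns as the interface vertices of $F_r$. By Lemma~\ref{lem:projection}, the colorings of the interface that extend to the gadget are exactly the rows.

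Our gadgets are proved correct under the assumption $\PneNP$, whereas the inequality gadget of~\cite{OPR} is unconditional. This does not weaken Theorem~\ref{thm:main}, whose lower bound already assumes the SETH.

\subsection{Further research directions}

The digraph on pairs was also used to classify list homomorphisms to digraphs~\cite{HR}. It would be interesting to know whether its classes determine the optimal base for digraph targets as well.

\end{document}
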